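\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\IC}{\mathrm{I}\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\Sol}{\mathrm{Sol}^{\mathsf{E}}}
\newcommand{\DR}{\mathrm{DR}^{\mathsf{E}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\overset{+}{\otimes}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
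\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the curve test for enhanced ind-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki proved that an $\R$-constructible enhanced ind-sheaf on a complex manifold comes from a holonomic complex of $D$-modules as soon as its pull back to every holomorphic disc does.

We give a much shorter proof of the full theorem. The main step makes a subanalytic function monomial along a sequence of complex blowings up of a surface, by induction on a formula defining the function. The higher dimensional case follows by separate meromorphy.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $X$ be a complex manifold. D'Agnolo and Kashiwara \cite{DK} constructed a fully faithful functor $\DR$ from $\mathsf{D}^b_{\rm hol}(\D_X)$ to the category $\E^b_{\R\text{-c}}(\IC_X)$ of $\R$-constructible enhanced ind-sheaves. Write $\E^b_{\D}(\IC_X)$ for its essential image. Write $\E^b_{\triangle}(\IC_X)$ for the full subcategory of those $K\in\E^b_{\R\text{-c}}(\IC_X)$ such that $\E\varphi^{-1}K\in\E^b_{\D}(\IC_\Delta)$ for all holomorphic maps $\varphi$ from the unit disc $\Delta$ to $X$. Compatibility with inverse images gives $\E^b_{\D}\subset\E^b_{\triangle}$. Our purpose is to give a simpler proof of the converse, which is due to Mochizuki \cite{M}.

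\begin{thm}[\S\ref{sec:end}]\label{thm:main}
For every complex manifold $X$, we have $\E^b_{\triangle}(\IC_X)=\E^b_{\D}(\IC_X)$.
\end{thm}

\begin{rem}
We know of no earlier proof other than that of {\rm\cite{M}}, and we use no result of that paper. Ito {\rm\cite{Ito}} described the essential image in a different way, by normal forms on modifications. Kuwagaki {\rm\cite{Kuw}} proposed a different target category.
\end{rem}

\subsection{Meromorphic flat connections and gauges}

The general plan is Mochizuki's. We reduce to an object which is a local system off a hypersurface, treat surfaces by ruling out an infinite sequence of bad points on successive blowings up, and pass to higher dimension with the canonical lattice. We also borrow his observation that the curve test forces polar parts to be pluriharmonic. Three of the steps around the central one are done differently.

First, off a hypersurface, $K$ is described by a family of filtrations on the stalks of a local system, which we call a gauge (Proposition \ref{prop:generic}). The hypersurface is found by elementary lemmas on sets which contain the complexification of each of their real arcs. This replaces the study of supports and singular loci in \cite[\S12]{M}.

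Second, gauges are upper semicontinuous. This quickly gives the Stokes structure (Proposition \ref{prop:stokes}), and a continuity estimate which handles blowings up along a formal curve (Lemma \ref{lem:lip}).

Third, we never have to show that the bad points on a divisor are isolated. In higher dimension it is enough to have one good open set, from which Rothstein's theorem extends the connection. So the extension across real hypersurfaces in \cite[\S10]{M} is not needed.

\subsection{Monomialization in place of the lifting problem}

The central difficulty is to control a subanalytic function along an infinite sequence of complex blowings up. In \cite[\S\S2, 3, 7, 8]{M}, the function is rectilinearized by real blowings up, and the complex blowings up are lifted through the real ones.

We use instead that a subanalytic function is built from the coordinates by field operations, roots and restricted analytic functions \cite{DD,DMM}. By induction on such a formula, it suffices to make one \emph{analytic} function monomial. That is done by an induction on its multiplicity (Lemma \ref{lem:key}), modelled on Kaplansky's treatment of pseudo-convergent sequences \cite{Kap}.

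Our three types of sequences are close to those in \cite{M}, and to the types of valuations in Kedlaya's work on turning points \cite{Ked}. The sets in \S\ref{subsec:arc} are a complex analogue of Kurdyka's arc-symmetric sets \cite{Kur}; for related criteria of analyticity see \cite{PS}. The language of bars and interleavings comes from persistent homology \cite{KS}. The normalized frame in \S\ref{subsec:high} is the usual one in the theory of isomonodromic deformations \cite{Mal83}.

\part{Preliminaries}

\section{Subanalytic geometry}

We list the standard facts in \S\ref{subsec:facts}. In \S\ref{subsec:arc} we give a criterion for a subanalytic set to be contained in a complex hypersurface.

\subsection{Notation and basic facts}\label{subsec:facts}

Our arguments are local, and take place in relatively compact coordinate neighbourhoods. Thus ``subanalytic'' means globally subanalytic. We freely use first order definitions, cell decomposition, definable choice and curve selection \cite{DM}.

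A \emph{curve through $P$} is a holomorphic germ $\varphi:(\C,0)\to(X,P)$. It \emph{lies in} a set $A$ if $\varphi(\zeta)\in A$ for all small $\zeta\neq0$. Its \emph{rays} are the germs of arcs $\varphi(\tau e^{\ii s})$, $\tau\to+0$. The \emph{positive ray} is the one with $s=0$.

\begin{description}
\item[(S1)] (Puiseux's theorem with parameters \cite{Paw}.) Let $g(y,\tau)$ be subanalytic on $Y\times{]0,1[}$, with $Y\subset\R^k$ open. There are integers $N,q>0$ such that $\tau^Ng(y,\tau^q)$ extends analytically around $(y,0)$ for all $y$ outside a nowhere dense closed subanalytic set.

In particular, after $\tau\mapsto\tau^q$, a subanalytic arc tending to $P$ is the positive ray of a curve. So a subanalytic function is bounded near $P$ if it is bounded on all positive rays of curves through $P$ in its domain.

\item[(S2)] (\L ojasiewicz's inequality.) Let $Y$ be compact and $B$ closed, both subanalytic. A locally bounded subanalytic function on $Y\setminus B$ is $O(\dist(\cdot,B)^{-N})$ for some $N$.

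\item[(S3)] A \emph{term} is a function on $\R^k$ obtained from constants and coordinates by sums, products, inverses, roots, and substitution into restricted analytic functions. Here $1/0=0$ and roots of negative numbers are $0$. A restricted analytic function agrees on $[-1,1]^j$ with a function analytic around that cube, and is $0$ elsewhere. Then \emph{every subanalytic function is a term}.

Indeed, it is piecewise a term \cite[Corollary 2.15]{DMM}. The pieces are Boolean combinations of sets $\{g>0\}$ with $g$ a term \cite{DD}, and the indicator of such a set is $\sqrt g\cdot(1/\sqrt g)$.
\end{description}

\subsection{Arc-complex sets}\label{subsec:arc}

In this subsection $X$ is a convex domain in $\C^n$.

\begin{df}
A subanalytic set $A\subset X$ is arc-complex if every curve lies in $A$ or in $X\setminus A$.
\end{df}

\begin{lem}\label{lem:arc}
{\rm(i)} Arc-complex sets are stable under Boolean operations and holomorphic inverse images. If $A\subset X\times\C^k$ is arc-complex and bounded in the $\C^k$-direction, its projection to $X$ is arc-complex.

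{\rm(ii)} An arc-complex set meets a complex line $\ell$ in a subset of $\ell\cap X$ which is discrete or has discrete complement. In particular, it is dense if it has an interior point.
\end{lem}
\pf
(i) Only the projection $A'$ needs an argument. Suppose that a curve $\varphi$ does not lie in $X\setminus A'$. By definable choice and (S1), there is a curve with positive ray in $A$ which projects to $\varphi\circ\sigma$, where $\sigma$ is a non-constant germ $(\C,0)\to(\C,0)$. This curve lies in $A$. Since $\sigma$ is open, $\varphi$ lies in $A'$.

(ii) The points of $\ell\cap X$ with a punctured neighbourhood in $A$, and those with a punctured neighbourhood outside $A$, form two complementary open sets. One of them is empty. For the last claim, use the lines through an interior point.
\qed

\begin{lem}\label{lem:unbounded}
Let $g:X\to[0,\infty]$ be subanalytic. Assume that, for every curve $\psi$ and every $N\geq0$, if $g\circ\psi=O(|\zeta|^{-N})$ on each ray with $\Im\zeta>0$, then the same holds on the positive ray. Then the set $B$ of points near which $g$ is not bounded is arc-complex. In particular, the closure of an arc-complex set is arc-complex.
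\end{lem}
\pf
Suppose that a curve $\varphi$ lies in neither $B$ nor its complement. Then the closed set $\varphi^{-1}(B)$ has a one dimensional boundary. We straighten this boundary at a general point by a holomorphic change of parameter. So we may assume that $\varphi(s)\in B$ for real $s$, and $\varphi(s)\notin B$ for $\Im s>0$. By (S2) there is $N\geq 1$ such that, locally,
\[
 g\leq C\,\dist(\cdot,B)^{-N},\qquad \dist(\varphi(s),B)\geq C^{-1}(\Im s)^N\quad(\Im s>0).
\]
For real $s$, choose a point $\Gamma(s,\tau)$ subanalytically, with $|\Gamma(s,\tau)-\varphi(s)|<\tau$ and $g(\Gamma(s,\tau))\geq1/\tau$. By (S1), $\Gamma(s,\tau^q)$ extends to a holomorphic map $\Phi(s,\tau)$ around some real point $(s_0,0)$. It satisfies $\Phi(s,0)=\varphi(s)$. Take $M>N^2$ and put
\[
 \psi(\zeta)=\Phi(s_0+\zeta,\zeta^M)=\varphi(s_0+\zeta)+O(\zeta^M).
\]
Then $g\circ\psi=O(|\zeta|^{-N^2})$ on each ray with $\Im\zeta>0$, whereas $g\circ\psi\geq\zeta^{-M}$ on the positive ray. This is a contradiction. For the last claim, take $g=\infty$ on the set and $g=0$ elsewhere.
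\qed

\begin{prop}\label{prop:hyp}
A nowhere dense arc-complex set $A$ is locally contained in a complex hypersurface.
\end{prop}
\pf
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{lem:unbounded} we may assume that $A$ is closed. By Lemma \ref{lem:arc}(ii), some line through the given point meets $A$ discretely. So, after shrinking, $A$ is a closed subset of $\C\times W$ contained in $\{|z|\leq1/2\}\times W$, where $W$ is a ball in $\C^{n-1}$. Its fibres over $W$ are finite, and hence of bounded cardinality.

Let $W_k\subset W$ be the set over which the fibre has $k$ points. Let $\sigma:W_k\to\C^k$ give the coefficients of the monic polynomial with these points as roots. By Lemma \ref{lem:arc}(i), $W_k$ and the graph $\Gamma$ of $\sigma$ are arc-complex. Fix $k$ such that $W_k$ has an interior point, so that it is dense.

Consider the set of $w$ such that $w\notin W_k$, or $\overline\Gamma$ has two points over $w$. It is arc-complex. It is nowhere dense, because $\sigma$ is continuous on a dense open set. By induction, after shrinking $W$, it is contained in a hypersurface $Y$. On $W\setminus Y$ the map $\sigma$ is continuous, being bounded with closed graph.

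Let $w\in W\setminus Y$ and $a\in\C^{n-1}$. For some $q$, the arc $(w+\tau^qa,\sigma(w+\tau^qa))$ is the positive ray of a curve, and this curve lies in $\Gamma$. So $\sigma(w+\zeta^qa)$ is holomorphic in $\zeta$. Thus $\sigma$ is holomorphic on all lines, and hence on $W\setminus Y$. Being bounded, it extends to $W$. Now $A$ is contained in the union of $\C\times Y$ and the zero set of the corresponding polynomial.
\qed

\section{Enhanced ind-sheaves}

We recall the required parts of the Riemann--Hilbert correspondence in \S\ref{subsec:RH}, and put them in an elementary form in \S\ref{subsec:gauge}.

\subsection{Basic facts}\label{subsec:RH}

Let $\pi:X\times\R\to X$ be the projection, and $t$ the coordinate of $\R$. Put $K_S=\pi^{-1}\C_S\otimes K$. By duality, $\DR$ and the solution functor $\Sol$ have the same essential image. We call its objects \emph{holonomic}. We use the following facts from \cite[\S\S4, 9]{DK}; see also the summaries in \cite[\S1]{DK2} and \cite[\S2]{Ito}.

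\begin{description}
\item[(E1)] $\Sol$ is fully faithful. It commutes with inverse images and, up to shift, with proper direct images. For a hypersurface $H$, we have $\Sol(M(*H))\simeq\Sol(M)_{X\setminus H}$.

\item[(E2)] For holonomic $M$, the canonical morphism $M\to\Upsilon\,\Sol M$ is an isomorphism, where $\Upsilon=\mathcal{H}om^{\E}(\cdot,\hol^{\E}_X)$.

\item[(E3)] By an \emph{enhanced sheaf} we mean an $\R$-constructible sheaf $F$ on $X\times\R_\infty$ with $\C_{t\geq0}\conv F\simeq F$. Over each cell of some subanalytic partition of $X$, it is a finite direct sum of \emph{infinite bars} $\C_{t+h\geq0}$ and \emph{finite bars} $\C_{a\leq t<b}$, where $h,a,b$ are continuous and subanalytic. The functor $F\mapsto F^{\E}=\C^{\E}_X\conv F$ is exact and commutes with inverse images. Inverse images are exact for the standard $t$-structure. Each cohomology object $\mathcal H^jK$ of an $\R$-constructible $K$ is locally of the form $F^{\E}$.

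\item[(E4)] Let $F\langle c\rangle$ be the translate of $F$ by $c\geq0$, and $\can_c:F\to F\langle c\rangle$ the canonical morphism. Over a relatively compact subanalytic set,
$\Hom(F^{\E},F'^{\E})=\varinjlim_c\Hom(F,F'\langle c\rangle)$.
So an isomorphism $F^{\E}\simeq F'^{\E}$ comes from an \emph{interleaving}, that is, morphisms $F\to F'\langle c\rangle$ and $F'\to F\langle c\rangle$ whose composites are $\can_{2c}$.

\item[(E5)] (Hukuhara--Levelt--Turrittin.) Let $V$ be a germ of a meromorphic connection at $0\in\C$. There are $f_1,\dots,f_r\in\zeta^{-1/q}\C[\zeta^{-1/q}]$, permuted by the monodromy, such that $\Sol V\simeq\bigoplus_i(\C_{t+\Re f_i\geq0})^{\E}$ on a small sector around each ray. We call them the \emph{irregular values} of $V$.
\end{description}

The contravariant functors $\Sol$ and $\Upsilon$ are adjoint, by the tensor-Hom adjunction. So (E2) implies that $K$ is holonomic if and only if $\Upsilon K$ is a holonomic complex and the unit $K\to\Sol\Upsilon K$ is an isomorphism. (The same formal criterion appears in \cite[\S12]{M}.) Hence \emph{being holonomic is a local property, and is preserved by cones and direct summands}.

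\subsection{Gauges}\label{subsec:gauge}

A \emph{weight} on an $r$-dimensional vector space is a function of the form
\[
 \nu\Bigl(\sum c_iv_i\Bigr)=\max\{h_i\mid c_i\neq0\},\qquad\nu(0)=-\infty,
\]
for some basis $(v_i)$, called \emph{adapted}, and some $h_i\in\R$. This is the same as a filtration indexed by $\R$. The $h_i$, in increasing order, form the \emph{spectrum} of $\nu$. Put $\det\nu=\sum h_i$ and $d(\nu,\nu')=\sup_{v\neq0}|\nu(v)-\nu'(v)|$. The spectra of $\nu$ and $\nu'$ differ by at most $d(\nu,\nu')$. Any two weights have a common adapted basis. Therefore, for $c\geq0$,
\begin{equation}\label{eq:det}
 \nu'\leq\nu+c\quad\Longrightarrow\quad d(\nu,\nu')\leq\det\nu-\det\nu'+(r+1)c.
\end{equation}

Let $H\subset X$ be a hypersurface, $U=X\setminus H$, and $L$ a local system of rank $r$ on $U$.

\begin{df}
A gauge on $L$ is a family of weights $\nu_x$ on $L_x$ $(x\in U)$ with the following properties.
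\begin{itemize}
\item Locally on $X$, the set $U$ is a finite union of subanalytic sets, on each of which $L$ has a basis $(v_i)$ adapted to all $\nu_x$, with $\nu_x(v_i)$ subanalytic in $x$.
\item For each non-zero local section $v$ of $L$, the function $\nu_x(v)$ is locally bounded and upper semicontinuous.
\end{itemize}
\end{df}

The spectrum $h_1\leq\dots\leq h_r$ consists of subanalytic functions on $U$. For two gauges on $L$, the change of adapted bases is piecewise constant. So $\sup_v(\nu'_x(v)-\nu_x(v))$ and $d(\nu_x,\nu'_x)$ are subanalytic too.

Let $F_\nu$ be the quotient of $\pi^{-1}L$ by the subsheaf of germs $v$ at $(x,t)$ with $t+\nu_x(v)<0$, extended by zero over $H$. This is an enhanced sheaf. Put $K_\nu=F_\nu^{\E}$. If $f$ is holomorphic and $f^{-1}(H)$ is a hypersurface, then $\E f^{-1}K_\nu=K_{f^*\nu}$.

We have $\pi_*F_\nu=L$ on $U$. So a morphism $F_\nu\to F_{\nu'}\langle c\rangle$ is the same as a morphism $u:L\to L'$ with $\nu'\circ u\leq\nu+c$. By (E4), over a relatively compact subanalytic set, \emph{isomorphisms $K_\nu\simeq K_{\nu'}$ correspond to isomorphisms $L\simeq L'$ under which $d(\nu,\nu')$ is bounded}.

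Let $\mathcal V=\mathcal{H}om(L,\hol_U)$ be the flat bundle with solution sheaf $L$. If $K_\nu\simeq\Sol M$ with $M$ holonomic, then $M=M(*H)$ and $M|_U=\mathcal V$ by (E1). So $M$ is a meromorphic flat connection extending $\mathcal V$. This extension is unique and commutes with pull back. It determines $\nu$ up to a distance which is locally bounded on $X$.

\begin{df}
A gauge $\nu$ passes the curve test if $K_{\varphi^*\nu}$ is holonomic near $0$ for every curve $\varphi$ lying in $U$.
\end{df}

This property is inherited by pull backs. By (E5), it provides irregular values $f_1,\dots,f_r$ along each such $\varphi$. On a small sector around each ray, $\varphi^{-1}L$ has a basis $(v_i)$ with
\begin{equation}\label{eq:sector}
 \varphi^*\nu\Bigl(\sum c_iv_i\Bigr)=\max\{\Re f_i\mid c_i\neq0\}+O(1).
\end{equation}

\begin{lem}\label{lem:descent}
Let $f:X'\to X$ be a proper holomorphic surjection of manifolds such that $f^{-1}(H)$ is a hypersurface and $f$ is a finite unramified covering over $U$. If $K_{f^*\nu}$ is holonomic near each point of $f^{-1}(P)$, then $K_\nu$ is holonomic near $P$.
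\end{lem}
\pf
By locality and properness, $K_{f^*\nu}$ is holonomic over a neighbourhood of $P$. Its direct image is $\pi^{-1}Rf_*\C\otimes K_\nu$. By the trace over $U$, this has $K_\nu$ as a direct summand.
\qed

\subsection{Good irregular values}\label{subsec:good}

Suppose that $H=\{x_1\cdots x_l=0\}$ in coordinates centred at $P$. Write $x_j=\rho_je^{\ii\theta_j}$. Let $T_P$ be the torus of the $(\theta_1,\dots,\theta_l)$, that is, the fibre over $P$ of the oriented real blowing up along $H$. A \emph{neighbourhood} of $Q\in T_P$ means the intersection of $U$ with a neighbourhood in that real blowing up.

A family $\ga_1,\dots,\ga_r\in\hol_X(*H)_P$ is \emph{good} if each $\ga_i$ and each $\ga_i-\ga_j$ is holomorphic or is $x^{-m}$ times a unit, and the vectors $m\in\Z_{\geq0}^l$ which occur are totally ordered. We use the Riemann--Hilbert correspondence for good Stokes structures in the following form.

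\begin{description}
\item[(E6)] Let $(\ga_i)$ be good. Suppose that on a neighbourhood of each $Q\in T_P$ there is a basis $(v_i)$ of $L$ with $\nu(\sum c_iv_i)=\max\{\Re\ga_i\mid c_i\neq0\}+O(1)$. Then $K_\nu$ is holonomic near $P$.
\end{description}

Indeed, the changes between these bases respect the growth order of the $\Re\ga_i$, so the bases define a good Stokes structure. It comes from a good meromorphic flat bundle $V$ (\cite[Corollary 4.3.3]{M11}, \cite[Theorem 12.16]{Sab}). The asymptotic decomposition of $V$ gives $\Sol V$ the same description on sectors. See \cite[\S3]{Ito} for this formulation.

\part{Subanalytic functions and complex blowings up}

\section{Infinite sequences of blowings up}

This section does not involve sheaves. We state the result in \S\ref{subsec:stat}, prove it for analytic functions in \S\ref{subsec:an}, and deduce the general case in \S\ref{subsec:terms}.

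\subsection{Statement}\label{subsec:stat}

In the notation of \S\ref{subsec:good}, a real function $g$ is \emph{ramified analytic} at $Q\in T_P$ if, on a neighbourhood of $Q$,
\[
 g=\rho^\alpha\,G(\rho_1^{1/q},\dots,\rho_l^{1/q},\theta_1,\dots,\theta_l,x_{l+1},\dots,x_n),
\]
where $\alpha\in\frac1q\Z^l$ and $G$ is real analytic around $Q$. It is \emph{monomial} at $Q$ if we can take $G(Q)\neq0$ or $G\equiv0$. Both conditions are open in $Q$. They are independent of the coordinates, and are preserved by the blowings up below.

Now let $X_0$ be a surface, $H_0$ a normal crossing curve, and $P_0\in H_0$. Let $X_{m+1}\to X_m$ be the blowing up at $P_m$, and let $P_{m+1}$ be a point over $P_m$. Let $H_m$ be the inverse image of $H_0$, and put $T_m=T_{P_m}$. After omitting some indices and renumbering, one of the following holds.
\begin{description}
\item[Cross type.] Each $P_m$ is a cross point of $H_m$. Each map $X_{m+1}\to X_m$ is locally given by $(x_1,x_1x_2)$ or by $(x_1x_2,x_2)$.
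\item[Smooth type.] Each $P_m$ is a smooth point of $H_m$. Each map $X_{m+1}\to X_m$ is a composite of blowings up.
\end{description}

\begin{lem}\label{lem:coord}
In the smooth type, let $(z,w)$ be coordinates at $P_0$ with $H_0=\{z=0\}$. There are a finite or infinite formal sum $\xi=\sum c_kz^{\lambda_k}$, with $c_k\neq0$ and rational $0<\lambda_1<\lambda_2<\cdots$, and coordinates $(z_m,u_m)$ at $P_m$ for $m\geq1$, such that
\begin{equation}\label{eq:coord}
 z=z_m^{b_m},\qquad w=\xi_m+z^{\kappa_m}u_m,\qquad \xi_m=\sum_{\lambda_k\leq\kappa_m}c_kz^{\lambda_k}.
\end{equation}
Here the $\kappa_m\in b_m^{-1}\Z_{>0}$ increase strictly, $\xi_m$ is a finite sum, and $b_m$ is the least common denominator of its exponents.
\end{lem}
\pf
Put $z_0=z$. Near $P_m$, the function $z_{m-1}$ vanishes exactly on the smooth curve $H_m$. So it is a power of a local equation $z_m$ of $H_m$. Complete $z_m$ to coordinates $(z_m,u)$. The map to $X_0$ is an open embedding off $H_m$, so $\partial w/\partial u$ is $z^{\kappa_m}$ times a unit for some $\kappa_m$. Integrating in $u$, we obtain $w=\xi_m+z^{\kappa_m}u_m$, where $\xi_m$ is a function of $z_m$ and $(z_m,u_m)$ are coordinates. We absorb into $u_m$ the terms of $\xi_m$ of order greater than $\kappa_m$.

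Near $P_{m+1}$, the curve $H_{m+1}$ is contracted to $P_m$. So
$u_m=z^{-\kappa_m}(\xi_{m+1}-\xi_m+z^{\kappa_{m+1}}u_{m+1})$
vanishes on it. Hence $\kappa_{m+1}>\kappa_m$, and $\xi_m$ is a truncation of $\xi_{m+1}$. Likewise $\xi_1$ has positive order and $\kappa_1>0$. The last claim holds because $z_m\mapsto(z,\xi_m)$ is injective near $0$.
\qed

We call a sequence of smooth type \emph{bounded} or \emph{unbounded} according to the behaviour of the $b_m$. Omitting initial terms does not change this property. In the bounded case $\kappa_m\to\infty$.

\begin{prop}\label{prop:mono}
Consider a sequence of cross type, or an unbounded sequence of smooth type. For any finite family of subanalytic functions on $X_0\setminus H_0$, there are $m$ and $Q\in T_m$ at which all of them are monomial.
\end{prop}

\subsection{Ramified analytic functions}\label{subsec:an}

We keep the assumption of Proposition \ref{prop:mono}.

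\begin{lem}\label{lem:key}
Let $g$ be ramified analytic at $Q\in T_m$, and let $O$ be a neighbourhood of $Q$ in $T_m$. Then $g$ is monomial at some point over $O$ of some $T_{m'}$, $m'\geq m$.
\end{lem}
\pf
We may assume that $m=0$ and $g=G\not\equiv0$.

\smallskip
\emph{Cross type.} Write $G=\sum a_\beta(\theta)\rho^\beta$. The set of $\beta\in\frac1q\Z_{\geq0}^2$ with $a_\beta\not\equiv0$ has finitely many minimal elements. A blowing up acts on exponents by $(j,k)\mapsto(j+k,k)$ or $(j,j+k)$. If the two entries have opposite signs both before and after this step, then $|j|+|k|$ decreases. Apply this to the differences of the minimal elements. After finitely many steps they become comparable, so there is a least exponent $\beta$. Then $G$ is monomial over any $\theta\in O$ with $a_\beta(\theta)\neq0$.

\smallskip
\emph{Smooth type.} Write $z^\lambda=\rho^\lambda e^{\ii\lambda\theta}$, with $\theta$ in a small interval $I\subset O$. Substituting (\ref{eq:coord}) into $G(\rho^{1/q},\theta,w)$ gives a convergent Puiseux series in $\rho$. Its coefficients are polynomials in $u_m,\bar u_m$ whose coefficients are analytic on $I$. Say that $G$ is \emph{settled at level $m$} if the leading coefficient does not involve $u_m,\bar u_m$. It is then settled at all higher levels, and it is monomial over each $\theta$ at which the leading coefficient is not zero. So it is enough to show that $G$ is settled at some level.

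Dividing by a power of $\rho$, we assume that $G|_{\rho=0}\not\equiv0$. Let $\mu$ be the order of $G|_{\rho=0}$ as a power series in $w,\bar w$ over the ring of analytic functions on $I$. We use induction on $\mu$. If $\mu=0$, then $G$ is settled at level $1$.

Let $\mu>0$. The derivative of $G$ in a general real direction of the $w$-plane has order $\mu-1$. By induction, the derivatives in two independent directions are settled at a common level $m$. So at that level $2\partial G/\partial w=\rho^\lambda(a(\theta)+o(1))$, where $a\not\equiv0$ is a complex valued analytic function. For $w$ and $w'$ of the form $\xi_m+O(\rho^{\kappa_m})$, integration along the segment gives
\begin{equation}\label{eq:taylor}
 G(w')-G(w)=\rho^\lambda\Bigl(\Re\bigl(a(\theta)(w'-w)\bigr)+o(|w'-w|)\Bigr).
\end{equation}
Put $\eta_k=\sum_{j\leq k}c_jz^{\lambda_j}$. For $\lambda_k>\kappa_m$, we obtain
\[
 G(\eta_k)-G(\eta_{k-1})=\rho^{\lambda+\lambda_k}\Bigl(\Re\bigl(a(\theta)c_ke^{\ii\lambda_k\theta}\bigr)+o(1)\Bigr).
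\]
This coefficient vanishes identically for at most one $k$, because $(c_k/c_j)e^{\ii(\lambda_k-\lambda_j)\theta}$ is not real on an interval when $k\neq j$.

The denominators of the $\lambda_k$ are unbounded. So we can choose a large $k$ for which the coefficient is not zero, and $\lambda_k$ is not in the group generated by $1/q,\lambda,\lambda_1,\dots,\lambda_{k-1}$. Then $\rho^{\lambda+\lambda_k}$ does not occur in $G(\eta_{k-1})$. Hence it occurs in $G(\eta_k)$, which therefore has order at most $\lambda+\lambda_k$.

At a level $m'$ with $\kappa_{m'}>\lambda_k$, we have $w-\eta_k=o(\rho^{\lambda_k})$. By (\ref{eq:taylor}), $G(w)-G(\eta_k)=o(\rho^{\lambda+\lambda_k})$. So $G$ has the same leading term as $G(\eta_k)$, and is settled.
\qed

\subsection{Proof of Proposition \ref{prop:mono}}\label{subsec:terms}

Let $\mathcal A$ be the class of functions $g$ with the following property: over every non-empty open subset of every $T_m$, there is a point of some $T_{m'}$ at which $g$ is monomial. By using this property repeatedly, we can make finitely many members of $\mathcal A$ monomial at the same point, over any given open set. By (S3), it is enough to show that $\mathcal A$ contains all terms in the real coordinates at $P_0$.

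Constants and coordinates belong to $\mathcal A$ by Lemma \ref{lem:key}. Sums, products, inverses and roots of monomial functions are ramified analytic. So $\mathcal A$ is closed under these operations, again by Lemma \ref{lem:key}.

Finally, let $\Phi$ be a restricted analytic function and $g_1,\dots,g_k\in\mathcal A$. Take $Q$ at which all $g_i$ and $1-g_i^2$ are monomial. Each $1-g_i^2$ has constant sign near $Q$. If one of them is negative, then $\Phi(g_1,\dots,g_k)=0$ near $Q$. Otherwise the $g_i$ are bounded by $1$, so their exponents are non-negative. Then $\Phi(g_1,\dots,g_k)$ is ramified analytic at $Q$, and Lemma \ref{lem:key} applies.
\qed

\part{Enhanced ind-sheaves and holonomic $\D$-modules}

\section{Structure outside a hypersurface}

We first reduce the problem to gauges.

\begin{prop}\label{prop:generic}
Let $K\in\E^b_\triangle(\IC_X)$ and $P\in X$. On a neighbourhood of $P$ there is a hypersurface $H$ such that each $(\mathcal H^jK)_{X\setminus H}$ is isomorphic to $K_\nu$ for a gauge $\nu$ passing the curve test.
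\end{prop}
\pf
It is enough to treat one $j$. Let $X$ be a small ball around $P$, and write $\mathcal H^jK=F^{\E}$. Let $\varphi$ be any curve, and write $\E\varphi^{-1}K=\Sol M$. Near $0$, the cohomology modules of $M(*0)$ are meromorphic connections. By (E5), their solution complexes are in degree $0$. So, on the punctured disc, $\E\varphi^{-1}F^{\E}$ is the solution complex of a meromorphic connection. If $f_i$ are its irregular values, then
\begin{equation}\label{eq:inter}
 \varphi^{-1}F\ \text{ is interleaved with }\ \bigoplus_i\C_{t+\Re f_i\geq0}\ \text{ on a small sector around each ray.}
\end{equation}

\emph{Finite bars.} There is no non-zero morphism from an infinite bar to a finite one. So (\ref{eq:inter}) shows that the lengths of the finite bars are bounded on each ray. By (S1), after shrinking $X$, they are bounded by a constant $c$. Replacing $F$ by the image of $\can_c$ removes the finite bars and does not change $F^{\E}$. Thus the fibre of $F$ over $x$ is $\bigoplus_{i=1}^{r(x)}\C_{t+h_i(x)\geq0}$. By (\ref{eq:inter}), $r\circ\varphi$ is constant for $\zeta\neq0$, and the $h_i\circ\varphi$ agree with the $\Re f_i$ up to order and bounded errors.

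\emph{Unbounded locus.} The level sets of $r(x)$ are arc-complex. By Lemma \ref{lem:arc}(ii), one of them, say $\{r(x)=r\}$, is dense. Put $g=\max_i|h_i|$ on this set ($g=0$ if $r=0$), and $g=\infty$ elsewhere. If $\Re f_i=O(|\zeta|^{-N})$ on an interval of rays, then $f_i$ has a pole of order at most $N$. So Lemma \ref{lem:unbounded} applies. The set $B$ of points near which $g$ is unbounded is therefore closed, nowhere dense and arc-complex.

Let $\mathcal G=\pi_*F$, an $\R$-constructible sheaf on $X$. Locally on $X\setminus B$, the sheaf $F$ vanishes for $t\ll0$ and is constant in $t$ for $t\gg0$. So $\pi_*F$ commutes with base change there. It follows that on $X\setminus B$ the stalks of $\mathcal G$ have dimension $r$, and $\pi^{-1}\mathcal G\to F$ is surjective. Moreover $\pi_*$ turns interleavings into isomorphisms. So $\varphi^{-1}\mathcal G$ is locally constant on the punctured disc for every curve $\varphi$ lying in $X\setminus B$.

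\emph{Local constancy.} Let $B'$ be the union of $B$ and the set of points near which $\mathcal G$ is not constant. It is closed, subanalytic and nowhere dense. We claim that it is arc-complex. Let $\varphi$ lie in $X\setminus B$. The set $\{\zeta\neq0\mid\varphi(\zeta)\notin B'\}$ is open, and it is enough to show that it is closed in the punctured disc.

Let $\zeta_0\neq0$ be in its closure. Choose a ball $W\subset X\setminus B$ around $\varphi(\zeta_0)$, and a morphism $\C_W^r\to\mathcal G|_W$ which is bijective at $\varphi(\zeta_0)$. Let $v$ be the image of a non-zero vector. It is not zero at $\varphi(\zeta)$ for $\zeta$ near $\zeta_0$, and some of these points are outside $B'$. So the support of $v$ has an interior point. This support is closed. It is arc-complex, since $\mathcal G$ is locally constant along curves. By Lemma \ref{lem:arc}(ii), it is all of $W$. So the morphism is injective on all stalks, and hence bijective. This proves the claim.

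By Proposition \ref{prop:hyp}, $B'$ is contained in a hypersurface $H$ near $P$. Put $L=\mathcal G|_{X\setminus H}$. Define $\nu_x(v)$ by requiring that the support of $v$, as a section of $F$, is $\{t+\nu_x(v)\geq0\}$. Supports are closed, so $\nu_x(v)$ is upper semicontinuous. Thus $\nu$ is a gauge and $F_{X\setminus H}=F_\nu$. It passes the curve test by the first paragraph.
\qed

\section{Gauges passing the curve test}

Throughout this section $\nu$ is a gauge on $U=X\setminus H$ which passes the curve test, and $P\in H$. All curves lie in $U$.

\subsection{Continuity}

When $|x-y|<\dist(x,H)$, we identify $L_x$ and $L_y$ along the segment.

\begin{lem}\label{lem:lip}
There are $N,C\geq1$ such that $d(\nu_x,\nu_y)\leq C$ whenever $x\in U$ is near $P$ and $|x-y|<\dist(x,H)^N$.
\end{lem}
\pf
We first show that $\omega(x)=\limsup_{y\to x}d(\nu_x,\nu_y)$ is bounded near $P$. Let $\delta(x)\leq\dist(x,H)$ be the largest radius such that $\nu_y\leq\nu_x+1$ for $|y-x|<\delta(x)$. It is subanalytic, and it is positive by upper semicontinuity. Let $\varphi$ be a curve through $P$. Apply (S1) to $1/\delta(\varphi)$, with the angle as parameter. We obtain $M$ such that $\delta(\varphi(\zeta))>|\zeta|^M$ on all but finitely many rays.

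Choose a subanalytic arc $\psi(\tau)$ with
\[
 |\psi(\tau)-\varphi(\tau)|<\min\{\tau^{M+1},\delta(\varphi(\tau))\},\qquad
 d(\nu_{\varphi(\tau)},\nu_{\psi(\tau)})\geq\omega(\varphi(\tau))-1.
\]
After substituting $\tau^q$ in both $\varphi$ and $\psi$, the arc $\psi$ is the positive ray of a curve. Then $\nu_\psi\leq\nu_\varphi+1$ on the positive ray, and on all but finitely many other rays. By (\ref{eq:sector}), $\det\nu_\psi-\det\nu_\varphi=\Re f+O(1)$ for some $f\in\zeta^{-1}\C[\zeta^{-1}]$. As $\Re f$ is bounded above on almost all rays, $f=0$. By (\ref{eq:det}), $d(\nu_\varphi,\nu_\psi)$ is bounded on the positive ray, and so is $\omega$. Hence $\omega<C_0$ near $P$ for some $C_0$.

Let $\delta'(x)\leq\dist(x,H)$ be the largest radius such that $d(\nu_x,\nu_y)\leq2C_0$ for $|y-x|<\delta'(x)$. By the triangle inequality, $1/\delta'$ is locally bounded on the part of $U$ near $P$. The lemma follows from (S2).
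\qed

\subsection{Stokes structure}

In the rest of this section $H$ is normal crossing, and we use the notation of \S\ref{subsec:good}.

\begin{prop}\label{prop:stokes}
Suppose that there are $\ga_1,\dots,\ga_r\in\hol_X(*H)_P$ such that the irregular values along every curve $\varphi$ through $P$ are the polar parts of the $\varphi^*\ga_i$. Then $K_\nu$ is holonomic near $P$.
\end{prop}
\pf
By Hironaka's principalization of ideals, the family $(\ga_i)$ becomes good on a proper modification which is an isomorphism over $U$. By Lemma \ref{lem:descent}, we may assume that it is good. We may also assume that $\ga_i=\ga_j$ whenever their difference is holomorphic. By (S1) and (\ref{eq:sector}), the spectrum of $\nu$ differs near $P$ from the ordered $\Re\ga_i$ by at most a constant $C$.

For $\ga_i\neq\ga_j$, write $\ga_j-\ga_i=x^{-m}(c+o(1))$ with $c\neq0$, and put $S_{ji}(\theta)=\Re(ce^{-\ii m\cdot\theta})$. Call $\theta\in T_P$ \emph{regular} if no $S_{ji}$ vanishes at $\theta$. On a small neighbourhood of a regular point, the distinct $\Re\ga_i$ are in a fixed order and differ by more than $2C+1$. So the space
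\[
 \{v\mid\nu_x(v)\leq\Re\ga_i(x)+C\}=\{v\mid\nu_x(v)<\Re\ga_i(x)+C+1\}
\]
has constant dimension. By upper semicontinuity, it is a local subsystem $L_i$ of $L$. It consists of the $v$ such that $\nu(v)\leq\Re\ga_i+O(1)$ on one, or equivalently on every, arc tending to the regular point.

Now let $Q\in T_P$ be arbitrary. For small $\epsilon$, the two sets $Q\pm{]0,\epsilon[}^l$ are connected and consist of regular points. So they determine subspaces $L_i^{\pm}$ of the space of sections of $L$ near $Q$.

Let $\varphi$ be a curve through $P$ whose positive ray tends to $Q$. Take a basis $(v_i)$ as in (\ref{eq:sector}) around this ray, with $f_i$ the polar part of $\varphi^*\ga_i$. Let $p\in\Z_{>0}^l$ be the vector of orders of the $\varphi^*x_j$. The ray of angle $\pm s$ tends to $Q\pm sp$. Hence $v_i\in L_i^+\cap L_i^-$.

Conversely, let $v=\sum c_jv_j\in L_i^+\cap L_i^-$. If $c_j\neq0$ and $\ga_j\neq\ga_i$, then $S_{ji}(Q\pm sp)<0$ for small $s>0$. Since $S_{ji}(Q+sp)$ changes sign at its zeros, $S_{ji}(Q)<0$. Hence $\nu(v)\leq\Re\ga_i+O(1)$ on the positive ray of $\varphi$.

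Fix one such curve and its basis $(v_i)$. By the last paragraph, applied to all the other curves, $\nu(v_i)\leq\Re\ga_i+O(1)$ on every subanalytic arc tending to $Q$. By curve selection, this holds on a neighbourhood of $Q$. Let $\nu^0$ be the gauge there with adapted basis $(v_i)$ and values $\Re\ga_i$. Then $\nu\leq\nu^0+O(1)$ and $\det\nu=\det\nu^0+O(1)$. By (\ref{eq:det}), $d(\nu,\nu^0)$ is bounded, and (E6) applies.
\qed

\subsection{Irregular values}

\begin{lem}\label{lem:harm}
Suppose that the spectrum $h_1,\dots,h_r$ is ramified analytic at $Q\in T_P$, with $q=1$. Then there are $\ga_i\in\hol_X(*H)_P$ and a neighbourhood $O\subset T_P$ of $Q$ with the following property. If some ray of a curve $\varphi$ through $P$ tends to a point of $O$, then the irregular values along $\varphi$ are the polar parts of the $\varphi^*\ga_i$.
\end{lem}
\pf
Let $h$ be one of the $h_i$. Using polar coordinates in all $n$ variables, write $h=\sum a_\alpha(\theta)\rho^\alpha$. The entries of $\alpha\in\Z^n$ are bounded below, and $\alpha_j\geq0$ for $j>l$.

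Fix $\alpha$ with a negative entry, and take $p\in\Z_{>0}^n$ with $k=p\cdot\alpha<0$. Consider the curve $x_j=R_je^{\ii\theta_j}\zeta^{p_j}$, with $R_j>0$. On it, for $\zeta=\tau e^{\ii s}$, the coefficient of $\tau^k$ in $h$ is the finite sum
\[
 \sum_{p\cdot\beta=k}a_\beta(\theta+sp)R^\beta.
\]
By (\ref{eq:sector}), on each ray $h$ is one of the $\Re f_i$ up to a bounded error. Since the sum is analytic in $s$, it has the form $\Re(ce^{\ii ks})$. So it is killed by $\partial_s^2+k^2$. Varying $R$, we obtain
\[
 (p\cdot\partial_\theta)^2a_\alpha=-(p\cdot\alpha)^2a_\alpha.
\]
The admissible $p$ are Zariski dense. So $\partial_{\theta_i}\partial_{\theta_j}a_\alpha=-\alpha_i\alpha_ja_\alpha$ for all $i,j$. The solutions of this system are $a_\alpha=\Re(c_\alpha e^{\ii\alpha\cdot\theta})$.

If $\alpha_j\neq0$, then $|c_\alpha|\leq|a_\alpha|+|\partial_{\theta_j}a_\alpha|$. By Cauchy's estimates, the sum $\ga=\sum c_\alpha x^\alpha$ over the $\alpha$ with a negative entry is a meromorphic germ. The difference $h-\Re\ga$ is bounded on a neighbourhood of $Q$.

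This defines the $\ga_i$ and $O$. For $\varphi$ as in the statement, the families $(\Re f_i)$ and $(\Re\varphi^*\ga_i)$ agree on an interval of rays, up to order and bounded errors. A general ray separates distinct polar parts, and the claim follows.
\qed

\begin{cor}\label{cor:smooth}
If $H$ is smooth at $P$ and the spectrum is ramified analytic at some point of $T_P$, then $K_\nu$ is holonomic near $P$.
\end{cor}
\pf
By Lemma \ref{lem:descent} we may pass to a ramified covering, so that $q=1$. The limits of the rays of any curve through $P$ fill the circle $T_P$. So Lemma \ref{lem:harm} and Proposition \ref{prop:stokes} apply.
\qed

\section{Meromorphic flat connections and gauges}

We prove the following theorem, first for surfaces and then in general. The hypersurface $H$ is arbitrary.

\begin{thm}\label{thm:gauge}
Let $\nu$ be a gauge on $X\setminus H$ passing the curve test. If $\dim X\leq2$, then $K_\nu$ is holonomic. In general, each point has a neighbourhood with a hypersurface $H'\supset H$ such that $(K_\nu)_{X\setminus H'}$ is holonomic there.
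\end{thm}

In dimension one this is the definition, and near points outside $H$ it is clear.

\subsection{Surface case}

Call a point of $X$, or of a blowing up of $X$, \emph{bad} if the pull back of $K_\nu$ is not holonomic near it. Suppose that there is a bad point. By Lemma \ref{lem:descent}, the blowing up at a bad point has a bad point on its exceptional curve. So we obtain an infinite sequence of bad points $P_m$. By embedded resolution of curves, after omitting some of them, we are in the situation of \S\ref{subsec:stat}. We show in each case that some $P_m$ is not bad.

\emph{Smooth type, bounded.} Take $N$ as in Lemma \ref{lem:lip} at $P_0$, and $m$ with $\kappa_m>N$. By (\ref{eq:coord}), the distance between the weights at $(z_m,u_m)$ and at $(z_m,0)$ is bounded near $P_m$. So the object near $P_m$ is isomorphic to the pull back, by the projection, of its restriction to $\{u_m=0\}$. This is holonomic by the curve test.

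\emph{Smooth type, unbounded.} Apply Proposition \ref{prop:mono} to the spectrum, and then Corollary \ref{cor:smooth}.

\emph{Cross type.} By Proposition \ref{prop:mono}, after renumbering, the spectrum is ramified analytic at a point of $T_0$. The covering $(x_1^q,x_2^q)$ commutes with the monomial maps $X_{m+1}\to X_m$. So by Lemma \ref{lem:descent} we may assume that $q=1$. Take $\ga_i$ and $O\subset T_0$ as in Lemma \ref{lem:harm}.

The map $X_m\to X_0$ is monomial. Its matrix $A\in SL_2(\Z)$ has non-negative entries whose sum is at least $m+2$. A curve through $P_m$ has vector of orders proportional to a primitive $p\in\Z_{>0}^2$. The limits in $T_0$ of its rays form a closed geodesic with primitive direction $Ap$, and the entries of $Ap$ have sum at least $m+2$. For large $m$, every such geodesic meets $O$. Thus Proposition \ref{prop:stokes} applies at $P_m$ to the pull backs of the $\ga_i$.
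\qed

\subsection{Higher dimensional case}\label{subsec:high}

We use two classical results.
\begin{itemize}
\item (Malgrange \cite{Mal96}; see \cite[Proposition 2.7.6]{M11}.) A meromorphic flat connection has a unique coherent reflexive lattice which, outside a subset of codimension two, is the locally free Deligne--Malgrange lattice of a good formal structure. We call it the canonical lattice. Where the connection is good and the divisor is smooth, it commutes with pull back by maps transversal to the divisor.
\item (Rothstein \cite{Rot}; see \cite[\S4]{JP}.) Let $B$ be a polydisc and $D'\subset D$ concentric discs. If $f$ is holomorphic on $B\times D'$ and each $f(b,\cdot)$ extends meromorphically to $D$, then $f$ extends meromorphically to $B\times D$.
\end{itemize}

We may assume that the given point is the origin $P$ of $X=\Delta_z\times W$, where $W$ is the unit ball of $\C^{n-1}$. We may also assume that $H=\{\chi=0\}$, where $\chi$ is a reduced Weierstrass polynomial in $z$ with roots in $|z|<1/2$. The flat bundle $\mathcal V$ extends uniquely to $(\C\times W)\setminus H$.

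By (S1) and Corollary \ref{cor:smooth}, $K_\nu$ is holonomic near the points of a dense open subset of $H$. So there is a small ball $W_0\subset W$, with centre $w_0$, over which $H$ is unramified and $K_\nu=\Sol V$ for a good meromorphic connection $V$. Let $E$ be the canonical lattice of $V$, regarded as a vector bundle on $\C\times W_0$.

Call a holomorphic map $\beta:D\to W$ from a disc \emph{admissible} if its image contains $w_0$. We fix a point $\zeta_0\in D$ with $\beta(\zeta_0)=w_0$. By the surface case, the pull back of $\nu$ to $\Delta\times D$ comes from a meromorphic connection $V_\beta$. Its canonical lattice $E_\beta$ is the pull back of $E$ over $\beta^{-1}(W_0)$.

\subsubsection{A normalized frame}

Extend $E|_{\C\times\{w_0\}}$ to $\mathbb P^1$ with a logarithmic pole at $\infty$. By the Birkhoff--Grothendieck theorem, it has a frame $\mathbf e$ on $\C$ which is meromorphic at $\infty$. Parallel transport in $w$ extends $\mathbf e$ to a frame of $\mathcal V$ on $\{|z|>1/2\}\times W$. We have $\nabla\mathbf e=\mathbf e\,\omega(z)\,dz$, with $\omega$ meromorphic at $\infty$.

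Declare $\mathbf e$ to be a frame along $z=\infty$. This extends $E$ to a bundle $\overline E$ on $\mathbb P^1\times W_0$, and $E_\beta$ to a coherent sheaf $\overline E_\beta$ on $\mathbb P^1\times D$. The bundle $\overline E$ is trivial on the fibre over $w_0$, and hence on nearby fibres. After shrinking $W_0$, it has a unique frame $\mathbf s$ which equals $\mathbf e$ at $\infty$. Write
\[
 \mathbf s=\mathbf e\,g,\qquad g=1+\sum_{j\geq1}g_j(w)z^{-j}.
\]

The direct image of $\overline E_\beta$ on $D$ is coherent by Grauert's theorem. Evaluation at $\infty$ maps it to $\hol_D^r$. This map is an isomorphism near $\zeta_0$, and hence outside a discrete set. So the pull back of $\mathbf s$ extends to a tuple $\mathbf s_\beta$ of meromorphic sections of $\overline E_\beta$, with poles along fibres. In particular, each $g_j\circ\beta$ extends meromorphically to $D$.

Apply Rothstein's theorem to the lines through $w_0$, after moving $w_0$ to the centre by an automorphism of $W$. It shows that each $g_j$ extends meromorphically to $W$.

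\subsubsection{The connection}

The connection matrix in the frame $\mathbf s$ is $\Omega=g^{-1}\omega g\,dz+g^{-1}dg$. Its Laurent coefficients at $z=\infty$ are polynomials in the entries of the $g_j$ and their derivatives, so they are meromorphic on $W$. For some $k$, the matrix $\chi^k\Omega$ is holomorphic on $\C\times W_0$, and it is meromorphic at $\infty$. Hence it is a polynomial in $z$ whose coefficients are meromorphic on $W$.

Let $\Theta\subset W$ be the union of the poles of these coefficients and the discriminant locus of $\chi$. It does not meet $W_0$. Put $H'=H\cup(\C\times\Theta)$. The complement of $H'$ in $\C\times W$ is a locally trivial fibration over $W\setminus\Theta$, on which $d+\Omega$ is a flat connection.

Over $W_0$, the frame $\mathbf s$ is an isomorphism between this connection and $\mathcal V$. It can be continued along any path in $W\setminus\Theta$. The continuation is single valued, because the Laurent coefficients $g_j$ are. So $\mathbf s$ is a frame of $\mathcal V$ off $H'$, and $V'=\hol_X(*H')\,\mathbf s$ is a meromorphic flat connection extending $\mathcal V|_{X\setminus H'}$.

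For admissible $\beta$, the tuple $\mathbf s_\beta$ is the pull back of $\mathbf s$, by analytic continuation. It is meromorphic in $V_\beta$, and is a frame outside the inverse image of $H'$. So
\begin{equation}\label{eq:same}
 V_\beta\ \text{ and }\ (\id\times\beta)^*V'\ \text{ are the same extension after localization along }(\id\times\beta)^{-1}H'.
\end{equation}

\subsubsection{Comparison of the gauges}

Apply Proposition \ref{prop:generic} to $\Sol V'$. Near $P$ we obtain a hypersurface $H''\supset H'$ with $(\Sol V')_{X\setminus H''}=K_{\nu'}$, where $\nu'$ is a gauge on $L|_{X\setminus H''}$ passing the curve test. It remains to show that $d(\nu,\nu')$ is bounded on the positive ray of each curve $\varphi=(\varphi_z,\varphi_w)$ through $P$ lying in $X\setminus H''$.

Take $\epsilon>0$ so small that $|w_0|+2\sup_{|\zeta|\leq\epsilon}|\varphi_w|<1$, and put
\[
 \beta(\zeta)=\varphi_w(\zeta)+(\zeta/\epsilon)^M\bigl(w_0-\varphi_w(\epsilon)\bigr).
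\]
This is admissible on a disc of radius slightly larger than $\epsilon$. By Lemma \ref{lem:lip}, applied to $\nu$ and $\nu'$, for large $M$ we may replace $\varphi$ by $(\varphi_z,\beta)$. This curve factors through $\id\times\beta$. By (\ref{eq:same}), the pull backs of $\nu$ and $\nu'$ to it define the same meromorphic extension. So their distance is bounded.

Hence $(K_\nu)_{X\setminus H''}\simeq K_{\nu'}$ near $P$, and this object is holonomic. This proves Theorem \ref{thm:gauge}.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

We use induction on $n=\dim X$, the case $n=0$ being clear. Let $K\in\E^b_\triangle(\IC_X)$. The claim is local on $X$. By Proposition \ref{prop:generic} and Theorem \ref{thm:gauge}, there is locally a hypersurface $H$ such that all cohomology objects of $K_{X\setminus H}$ are holonomic. So $K_{X\setminus H}$ is holonomic, and it remains to treat $K_H$.

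We show that $K_Z$ is holonomic for every closed analytic subset $Z$ of dimension less than $n$, by induction on $\dim Z$. Take a resolution $f:\widetilde Z\to Z\subset X$. We choose it to be an isomorphism outside an analytic subset $Z'\subset Z$ of smaller dimension, with $f^{-1}(Z')$ a hypersurface or empty.

The object $\E f^{-1}K$ belongs to $\E^b_\triangle(\IC_{\widetilde Z})$, so it is holonomic by the induction on $n$. By (E1), so is its localization along $f^{-1}(Z')$, and so is the direct image $K_{Z\setminus Z'}$ of that localization. Since $K_{Z'}$ is holonomic by induction, $K_Z$ is holonomic. Taking $Z=H$ completes the proof.
\qed

\end{document}
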